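\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\title{Equivalent Riemannian Metrics on Higher-Dimensional Spheres\\ with Invariants of High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge3$ we give an explicit real-analytic Riemannian metric on the sphere $\mathbb S^{n-1}$ whose algebra of polynomial invariants is freely generated by commuting integrals of degrees $2,3,\dots,n$. On every sphere of dimension at least five, non-point canonical transformations then yield non-isometric integrable Riemannian metrics with irreducible quartic invariants, whose geodesic flows are equivalent on an open dense set. We also find integrable potentials and magnetic terms in all dimensions.
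\end{abstract}

\section{Introduction}

Two metrics can have the same dynamics without being isometric. Following Tsiganov \cite{ts22}, we call them equivalent if a canonical transformation carries one geodesic Hamiltonian to the other. He introduced a family of such transformations of $T^*\mathbb S^{n-1}$, the simplest of which is
\begin{equation}\label{rho}
\rho\colon\ (x,p)\to\bigl(p/|p|,\,-|p|\,x\bigr).
\end{equation}
On the two-dimensional sphere it led him to the Hamiltonian and quartic invariant
\begin{equation}\label{old}
(M,\mathbf AM)-(x,\mathbf Ax)(M,M)\qquad\text{and}\qquad (M,\mathbf Ax)^2(M,M),
\end{equation}
where $M=x\times p$ and $\mathbf A={\rm diag}(a_1,a_2,a_3)$, $a_1<a_2<a_3$.

This result has three limitations. First, polynomial invariants are obtained only in dimension two, both in \cite{ts22} and in its sequel \cite{ts23}; finding them in general is named in \cite{ts22} as the main problem. Second, the Hamiltonian \eqref{old} is not Riemannian: it is positive definite over $(1,0,0)$ and negative definite over $(0,0,1)$. Third, its spaces of Killing tensors are determined only up to valency three.

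The known Riemannian metrics on spheres with invariants of higher degree are also mostly two-dimensional. They include the Kovalevskaya and Goryachev--Chaplygin metrics \cite{bkf} and the Dullin--Matveev metrics \cite{dm}. Kiyohara \cite{kiy} constructed smooth, non-explicit metrics on $\mathbb S^2$ with an integral of any degree, and Matveev \cite{mat} proved that they have no non-trivial integrals of lower degree. The metrics of revolution in \cite{val,dmps} are explicit, but they also have a linear integral. We know of no earlier explicit Riemannian metrics on higher-dimensional spheres whose polynomial integrability requires degrees growing with the dimension.

In this note we remove all three limitations by using a different Hamiltonian that stays quadratic under $\rho$, namely
\begin{equation}\label{T0}
T=|p|^2+\ve\sum_{i<j}\bigl(x_i^2p_j^2-x_j^2p_i^2\bigr),\qquad 0<|\ve|<1 .
\end{equation}
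For every $n\ge3$ it defines a real-analytic Riemannian metric on $\mathbb S^{n-1}$, positively curved for small $\ve$. We prove the following.
\begin{itemize}\itemsep=0pt
\item The geodesic flow has $n-1$ explicit independent commuting integrals, of degrees $2,3,\dots,n$ in momenta (Proposition~\ref{p-int}).
\item Every polynomial integral of any degree, even a local one, is a polynomial in them (Theorem~\ref{t-main}). In particular, the degree $n$ cannot be lowered.
\item Integrability survives the addition of potentials and magnetic terms (Proposition~\ref{p-mag}).
\item For each $3\le N\le n$, block versions of \eqref{T0} are integrable with irreducible invariants of degrees $3,\dots,N$. Reordering the blocks gives metrics that are equivalent on an open dense invariant set and, for $N\ge4$, in general not isometric (Theorem~\ref{t-equiv}).
\end{itemize}

Several ingredients are known. Commutativity comes from the $r$-matrix bracket of the classical Heisenberg chain \cite{ft}, whose two-site case was applied to $\mathfrak{so}(4)$ in \cite{gt}. The exchange of two neighbouring Lax factors is the matrix form of Adler's recutting \cite{adl}. Inside one orthant, \eqref{T0} turns out to be the periodic multipeakon system at zero total momentum, which is known to be integrable \cite{cf,bss}; see Section~\ref{s-peak}. What is new is the analytic metric on the closed manifold, the determination of all its Killing tensors, and the equivalent non-isometric metrics.

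\section{Partial non-point transformations}

Let $\{\cdot,\cdot\}'$ be the canonical bracket on $\mathbb R^{2n}$, with $\{x_i,p_j\}'=\delta_{ij}$. We realise $T^*\mathbb S^{n-1}$ by the constraints $F_1=(x,x)=1$ and $F_2=(x,p)=0$, with the Dirac bracket
\begin{equation}\label{dirac}
\{f,g\}=\{f,g\}'-\frac{\{F_1,f\}'\{F_2,g\}'-\{F_1,g\}'\{F_2,f\}'}{\{F_1,F_2\}'} .
\end{equation}
Equivalently, $T^*\mathbb S^{n-1}$ is the quotient of $\{F_2=0,\ x\ne0\}$ by the scalings $(x,p)\to(\lambda x,p/\lambda)$, $\lambda>0$. We call a function \emph{balanced} if it is invariant under these scalings. For balanced functions the two brackets agree, so equations of motion can be computed in $\mathbb R^{2n}$.

Introduce the columns $v_i=(x_i,p_i)^\top$ and the rows $\tilde v_i=(p_i,-x_i)$, so that
\[
\tilde v_iv_j=-M_{ij},\qquad M_{ij}=x_ip_j-x_jp_i .
\]
To a subset $I\subset\{1,\dots,n\}$ we attach the matrix
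\[
S_I=\sum_{i\in I}v_i\tilde v_i=\begin{pmatrix}m_I&-A_I\\ B_I&-m_I\end{pmatrix},\qquad
A_I=\sum_{i\in I}x_i^2,\quad B_I=\sum_{i\in I}p_i^2,\quad m_I=\sum_{i\in I}x_ip_i .
\]
It satisfies
\[
S_I^2=-C_I,\qquad C_I=A_IB_I-m_I^2=\sum_{i,j\in I,\ i<j}M_{ij}^2 .
\]
For $I=\{i\}$ we write $S_i$ and $m_i$; note that $S_i^2=0$.

Where $C_I\neq0$, define a map $\rho_I$ which fixes $v_i$ for $i\notin I$ and acts for $i\in I$ by
\begin{equation}\label{rhoI}
x_i\to\frac{A_Ip_i-m_Ix_i}{\sqrt{C_I}},\qquad p_i\to\frac{m_Ip_i-B_Ix_i}{\sqrt{C_I}} .
\end{equation}
For $I=\{1,\dots,n\}$ this is Tsiganov's map \eqref{rho}.

\begin{Proposition}\label{p-rho}
The map $\rho_I$ is an analytic canonical transformation of $\{C_I\ne0\}\subset T^*\mathbb S^{n-1}$. It commutes with positive dilations of momenta and preserves $S_I$ and all $M_{ij}$ with $i,j\in I$. If $I$ is the disjoint union of $J$ and $J'$, then the transformed matrices $\hat S_J$ and $\hat S_{J'}$ satisfy
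\begin{equation}\label{swap}
(1-z\hat S_{J'})(1-z\hat S_J)=(1-zS_J)(1-zS_{J'})\qquad\text{for all } z .
\end{equation}
\end{Proposition}

\begin{proof}
A substitution $v_i\to gv_i$, $i\in I$, with $g\in{\rm SL}_2(\mathbb R)$ sends $\tilde v_i$ to $\tilde v_ig^{-1}$. So it preserves these $M_{ij}$ and conjugates each $S_J$, $J\subset I$, by $g$.

Hamilton's equations for the balanced function $\sqrt{C_I}$ are $\dot v_i=Rv_i$, $i\in I$, where $R=-S_I/\sqrt{C_I}$. Hence $\dot S_I=[R,S_I]=0$, so $R$ and the constraints are conserved. Since $R^2=-1$, the flow at time $\pi/2$ is $v_i\to Rv_i$, which is \eqref{rhoI}. Homogeneity is visible from \eqref{rhoI}.

The terms of \eqref{swap} linear in $z$ agree because $S_I$ is preserved. The quadratic terms agree if
\[
(S_J+S_{J'})S_{J'}S_J=S_JS_{J'}(S_J+S_{J'}),
\]
and this holds because $S_{J'}^2$ is scalar.
\end{proof}

\section{Main example of a Riemannian metric on the sphere}

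For $|\ve|<1$ put $a=1+\ve$ and $b=1-\ve$. The balanced form of \eqref{T0} is
\begin{equation}\label{T}
T=\sum_{i,j=1}^n w_{ij}\,x_i^2p_j^2,\qquad w_{ij}=1+\ve\sgn(j-i) .
\end{equation}
The map \eqref{rho} replaces $\ve$ by $-\ve$. On the sphere $T\ge(1-|\ve|)|p|^2$, so $T$ is the Hamiltonian of an analytic Riemannian metric $\mathrm g_\ve$. The metric $\mathrm g_0$ is round, so $\mathrm g_\ve$ has positive sectional curvature for small $\ve$. All reflections $x_k\to-x_k$ are isometries, and $\mathrm g_\ve$ descends to $\mathbb{RP}^{n-1}$.

\subsection{Integrals of motion}

Let $K={\rm diag}(a,b)$ and
\begin{equation}\label{t}
t(z)=\tr K(1-zS_1)\cdots(1-zS_n)=2-2\ve F_2\,z-\sum_{r=2}^nH_rz^r .
\end{equation}
Substituting $S_i=v_i\tilde v_i$, we find
\begin{equation}\label{Hr}
H_r=\sum_{i_1<\dots<i_r}M_{i_1i_2}M_{i_2i_3}\cdots M_{i_{r-1}i_r}\,\bigl(a\,x_{i_1}p_{i_r}-b\,x_{i_r}p_{i_1}\bigr).
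\end{equation}
These functions are balanced and homogeneous of degree $r$ in momenta. Expanding gives $H_2=T-F_2^2$, so $H_2=T$ on $T^*\mathbb S^{n-1}$. The last function is a product of linear factors,
\[
H_n=D_1\cdots D_n,\qquad D_k=M_{k,k+1}\quad(k<n),\qquad D_n=a\,x_1p_n-b\,x_np_1 .
\]
Write $\Sigma_k=\{D_k=0\}\subset T^*\mathbb S^{n-1}$. We will use three properties of \eqref{t}. From now on, primes on $H_r$, $D_k$ and other phase-space functions mark the same objects on $T^*\mathbb S^{n-2}$.

\emph{Cyclic symmetry.} Moving the first factor in \eqref{t} around the trace shows that $t(z)$ is invariant under
\[
\tau\colon\ (v_1,\dots,v_n)\to\bigl(v_2,\dots,v_n,Kv_1/\sqrt{ab}\,\bigr).
\]
On $T^*\mathbb S^{n-1}$ this map is the cotangent lift of a projective transformation of the sphere, which is therefore an isometry. With indices taken modulo $n$, we have $m_k\circ\tau=m_{k+1}$, and $D_k\circ\tau$ is a non-zero constant multiple of $D_{k+1}$.

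\emph{Deletion.} The set $\{v_k=0\}$ is a copy of $T^*\mathbb S^{n-2}$ lying in $\Sigma_{k-1}\cap\Sigma_k$. On it $H_r=H_r'$ for $r<n$.

\emph{Splitting.} For $n\geq3$ define $\iota_\theta\colon T^*\mathbb S^{n-2}\to T^*\mathbb S^{n-1}$ by
\[
\iota_\theta(v_1,\dots,v_{n-1})=(v_1\cos\theta,\ v_1\sin\theta,\ v_2,\dots,v_{n-1}).
\]
The equation $D_1=0$ says that the first two columns are linearly dependent, so $\Sigma_1$ is the union of the images of the maps $\iota_\theta$. Since $S_1^2=0$,
\begin{equation}\label{split}
H_r\circ\iota_\theta=H_r'\quad(r<n),\qquad H_n\circ\iota_\theta=0 .
\end{equation}
Moreover,
\begin{equation}\label{splitD}
D_2\circ\iota_\theta=D_1'\sin\theta,\qquad D_k\circ\iota_\theta=D_{k-1}'\quad(2<k<n),\qquad D_n\circ\iota_\theta=D_{n-1}'\cos\theta .
\end{equation}
Finally, $D_1$ generates the rotations of the $(x_1,x_2)$-plane. So on $T^*\mathbb S^{n-1}$ its differential vanishes only at the fixed points $v_1=v_2=0$.

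\begin{Proposition}\label{p-int}
For $n\ge2$ and $|\ve|<1$, the functions $H_2=T,H_3,\dots,H_n$ are in involution on $T^*\mathbb S^{n-1}$ and are independent on an open dense set.
\end{Proposition}

\begin{proof}
The functions are balanced, so involution follows from Appendix~\ref{app}. Independence is clear for $n=2$, and we continue by induction. By \eqref{splitD}, for $(\theta,u)$ in a dense subset of $\mathbb R\times T^*\mathbb S^{n-2}$ the form $\dd H_n=D_2\cdots D_n\,\dd D_1$ is non-zero at $\iota_\theta(u)$, and $\dd H_2',\dots,\dd H_{n-1}'$ are independent at $u$. By \eqref{split}, the pull-back of $\dd H_n$ vanishes and the pull-backs of the other differentials are independent. Thus $\dd H_2,\dots,\dd H_n$ are independent at all these points $\iota_\theta(u)$. By analyticity they are independent on an open dense set.
\end{proof}

\subsection{All Killing tensors of the metric}

The equations of motion $\dot f=\{f,T\}'$ are
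\begin{equation}\label{eqm}
\dot x_k=2\alpha_kp_k,\qquad\dot p_k=-2\beta_kx_k,\qquad\alpha_k=\sum_iw_{ik}x_i^2,\qquad\beta_k=\sum_jw_{kj}p_j^2 .
\end{equation}

\begin{Lemma}\label{l-dyn}
Along the geodesic flow,
\begin{equation}\label{darb}
\dot D_k=2\ve(m_{k+1}-m_k)D_k,\qquad k=1,\dots,n,\qquad m_{n+1}=m_1 .
\end{equation}
If $u(t)$ is a trajectory on $T^*\mathbb S^{n-2}$ and
\begin{equation}\label{theta}
\dot\theta=2\ve\,m_1'(u)\sin\theta\cos\theta,
\end{equation}
then $\iota_{\theta(t)}(u(t))$ is a trajectory on $T^*\mathbb S^{n-1}$.
\end{Lemma}

\begin{proof}
For $k<n$ we have $\alpha_{k+1}-\alpha_k=\ve(x_k^2+x_{k+1}^2)$ and $\beta_k-\beta_{k+1}=\ve(p_k^2+p_{k+1}^2)$. Therefore
\[
\dot D_k=2\ve\bigl(x_kx_{k+1}(p_k^2+p_{k+1}^2)-p_kp_{k+1}(x_k^2+x_{k+1}^2)\bigr)=2\ve(m_{k+1}-m_k)D_k .
\]
The case $k=n$ follows by applying $\tau$.

Let $(x_1',p_1')^\top$ be the first column of $u$. At $\iota_\theta(u)$ we have $\alpha_k=\alpha_{k-1}'$ and $\beta_k=\beta'_{k-1}$ for $k\ge3$, while
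\begin{align*}
\alpha_1&=\alpha_1'-\ve x_1'^2\sin^2\theta,&\alpha_2&=\alpha_1'+\ve x_1'^2\cos^2\theta,\\
\beta_1&=\beta_1'+\ve p_1'^2\sin^2\theta,&\beta_2&=\beta_1'-\ve p_1'^2\cos^2\theta .
\end{align*}
So equations \eqref{eqm} hold for $k\ge3$, and each of the four equations with $k=1,2$ follows from \eqref{theta}.
\end{proof}

Let $\mathcal P_n$ be the algebra of functions on $T^*\mathbb S^{n-1}$ that are polynomial in momenta with real-analytic coefficients. It is an integral domain, and $\tau$ acts on it by an automorphism.

\begin{Lemma}\label{l-div}
Let $n\geq3$. A function $G\in\mathcal P_n$ is divisible by $D_k$ in $\mathcal P_n$ if and only if it vanishes on $\Sigma_k$. The elements $D_1,\dots,D_n$ are prime, and none of them divides another.
\end{Lemma}

\begin{proof}
By cyclic symmetry we may take $k=1$. Let $G$ have degree $d$ and vanish on $\Sigma_1$. Then $G/D_1$ is analytic wherever $\dd D_1\ne0$, and every cotangent fibre contains such a point. So each point of the sphere has a coordinate neighbourhood $U$ such that $G/D_1$ is analytic on $U\times V$ for some ball $V$ of momenta.

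On the fibres with $(x_1,x_2)\ne0$ the linear form $D_1$ is non-zero, so there the quotient is a polynomial of degree less than $d$. By continuity, its derivatives of order $d$ in momenta vanish on all of $U\times V$. Thus it is a polynomial with analytic coefficients on $U$, and $G/D_1\in\mathcal P_n$.

It follows that $G\mapsto G\circ\iota_\theta$ embeds $\mathcal P_n/(D_1)$ into the ring of analytic functions on the connected manifold $\mathbb R\times T^*\mathbb S^{n-2}$. Hence $D_1$ is prime. By \eqref{splitD}, it does not divide $D_2,\dots,D_n$.
\end{proof}

To treat the two-dimensional case we use the theorem of Pries \cite{pries}: a Riemannian metric on $\mathbb{RP}^2$ all of whose geodesics are closed has constant curvature.

\begin{Lemma}\label{l-base}
Let $n=3$ and $0<|\ve|<1$. Every homogeneous integral $F\in\mathcal P_3$ satisfies $\dd H_2\wedge\dd H_3\wedge\dd F=0$.
\end{Lemma}

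\begin{proof}
Suppose not. By homogeneity, the map $(H_3,F)$ on the compact connected three-manifold $\{T=1\}$ has rank two somewhere. By Sard's theorem its image contains a regular value. The nearby fibres are finite unions of circles, so an open set is filled by a smooth connected family of closed geodesics. By the first variation formula they have a common period. The flow at this time is an analytic map equal to the identity on an open set, hence everywhere. So all geodesics are closed, and by Pries' theorem the curvature is constant.

In the chart $x_3=1$, $p_3=-x_1p_1-x_2p_2$, the coefficients of $T$ are
\[
\mathrm g^{11}=b+2x_1^2+bx_2^2,\qquad\mathrm g^{22}=b+ax_1^2+2x_2^2,\qquad\mathrm g^{12}=x_1x_2
\]
up to terms of fourth order. The Gaussian curvature at the origin is therefore
\[
\tfrac12\partial_2^2\mathrm g^{11}+\tfrac12\partial_1^2\mathrm g^{22}-\partial_1\partial_2\mathrm g^{12}=b+a-1=1 .
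\]
So every simple closed geodesic on $\mathbb S^2$ must have length $2\pi$. The circle $x=(\cos\phi,\sin\phi,0)$ is such a geodesic, because it is the fixed set of a reflection. On it $T=(1+\ve\cos2\phi)p_\phi^2$, and by Jensen's inequality its length is
\[
\int_0^{2\pi}\frac{\dd\phi}{\sqrt{1+\ve\cos2\phi}}>2\pi .
\]
This is a contradiction.
\end{proof}

\begin{Theorem}\label{t-main}
Let $n\ge3$ and $0<|\ve|<1$. Let $F$ be an integral of the geodesic flow of $\mathrm g_\ve$ which is polynomial in momenta, with smooth coefficients defined on a connected open subset of $\mathbb S^{n-1}$. Then $F=f(H_2,\dots,H_n)$ for a unique polynomial $f$.
\end{Theorem}

\begin{proof}
Uniqueness follows from Proposition~\ref{p-int}. The homogeneous components of $F$ are integrals, so let $F$ be homogeneous of degree $d$, that is, a Killing tensor of valency $d$. Such tensors correspond bijectively to the parallel sections of a linear connection built from the Levi-Civita connection and its curvature \cite{gl}. Here this connection is analytic. Local parallel sections of an analytic connection are analytic, and on a simply connected manifold they extend globally \cite[Chapter~II, Section~10]{kn}. So we may assume $F\in\mathcal P_n$. We use induction on $n$ and, for fixed $n$, on $d$.

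\emph{Step 1: on $\Sigma_1$ the function $F$ is a polynomial in $H_2,\dots,H_{n-1}$.}

Let $n=3$. The proof of Proposition~\ref{p-int} shows that $\dd H_2\wedge\dd H_3\neq0$ at $\iota_\theta(u)$ for a dense set of $(\theta,u)$. At these points $\dd F$ is a combination of $\dd H_2$ and $\dd H_3$, by Lemma~\ref{l-base}. So \eqref{split} implies that $F\circ\iota_\theta$ does not depend on $\theta$. By Lemma~\ref{l-dyn}, $F\circ\iota_0$ is an integral on $T^*\mathbb S^1$, whence
\[
F\circ\iota_0=c\,p_\phi^d\,(1+\ve\cos2\phi)^{d/2},\qquad c\in\mathbb R .
\]
The maps $\iota_\pi$ and $\iota_0$ differ by the reflection $(\phi,p_\phi)\to(\pi-\phi,-p_\phi)$, so $c=0$ for odd $d$. For even $d$ we get $F=cH_2^{d/2}$ on $\Sigma_1$.

Now let $n\ge4$ and $\nu=n-1$. Near $\theta=0$ expand
\begin{equation}\label{ser}
F\circ\iota_\theta=\sum_{j\ge0}\Phi_j\tan^j\theta .
\end{equation}
Each $\Phi_j\in\mathcal P_\nu$ is homogeneous of degree $d$. By \eqref{theta}, the time derivative of $\tan\theta$ is $2\ve m_1'\tan\theta$. Since $F$ is conserved, the flow on $T^*\mathbb S^{\nu-1}$ satisfies
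\[
\dot\Phi_j=-2\ve j\,m_1'\Phi_j .
\]
On the other hand, \eqref{darb} and $m_1'+\dots+m_\nu'=0$ give
\[
\dot E=2\ve\nu\,m_1'E\qquad\text{for}\qquad E=\prod_{k=1}^\nu(D_k')^{k-1} .
\]
Hence $\Phi_j^\nu E^j$ is an integral. Suppose $\Phi_j\ne0$. By the induction hypothesis,
\[
\Phi_j^\nu E^j=(H_\nu')^s\,h(H_2',\dots,H_\nu'),
\]
where $s\geq0$ and the polynomial $h$ is not divisible by its last variable. By deletion and Proposition~\ref{p-int}, $h(H_2',\dots,H_\nu')$ does not vanish identically on any set $\{v_k=0\}$, so no $D_k'$ divides it.

Let $o_k$ be the exponent of the prime $D_k'$ in $\Phi_j$; then $0\le o_k\le d$. Comparing the exponents of $D_1'$ and of $D_2'$ on both sides, we obtain
\[
\nu o_1=s=\nu o_2+j,\qquad\text{so}\qquad j\le\nu d .
\]
Thus the sum \eqref{ser} is finite, and by analyticity it is valid for all $|\theta|<\pi/2$. At each point of $T^*\mathbb S^{\nu-1}$ its left side is bounded in $\theta$, so $\Phi_j=0$ for $j>0$. The remaining term $\Phi_0$ is an integral, hence a polynomial in $H_2',\dots,H_\nu'$. Together with \eqref{split}, this completes Step~1.

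\emph{Step 2: division by $H_n$.}

Apply Step~1 to the integrals $F\circ\tau^j$. For each $k$ we obtain a polynomial $f_k$ such that $F=f_k(H_2,\dots,H_{n-1})$ on $\Sigma_k$, with the right side homogeneous of degree $d$ in momenta. On $\{v_k=0\}\subset\Sigma_{k-1}\cap\Sigma_k$ the functions $H_2,\dots,H_{n-1}$ are independent, so $f_{k-1}=f_k$.

Therefore $F-f_1(H_2,\dots,H_{n-1})$ vanishes on every $\Sigma_k$. By Lemma~\ref{l-div} it equals $H_nG$ with $G\in\mathcal P_n$. The function $G$ is zero if $d<n$, and otherwise it is an integral of degree $d-n$. Induction on $d$ finishes the proof.
\end{proof}

So the dimension of the space of Killing tensors of valency $d$ is the number of partitions of $d$ into parts from $\{2,\dots,n\}$. There are no Killing vector fields, and every quadratic integral is a multiple of $T$. Any $n-1$ independent polynomial integrals include one of degree at least $n$.

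\subsection{Isometries}

The \emph{walls} $W_k=\{x_k=0\}\subset\mathbb S^{n-1}$ are fixed sets of reflections, so they are totally geodesic. A permutation of $\{1,\dots,n\}$ is called dihedral if it has the form $k\to k_0\pm k$ modulo $n$.

\begin{Proposition}\label{p-iso}
For $n\geq3$ and $0<|\ve|<1$, every isometry $\psi$ of $\mathrm g_\ve$ permutes the walls by a dihedral permutation.
\end{Proposition}

\begin{proof}
By Theorem~\ref{t-main}, $\psi$ multiplies $H_3$ by a constant $c\neq0$. We claim that $H_3$ vanishes on the whole fibre over $x$ exactly when $x=\pm e_k$ for a basis vector $e_k$.

Over $\pm e_k$, every term of $H_3$ in \eqref{Hr} has a zero factor. Conversely, suppose $x_ix_j\ne0$ with $i\ne j$. Cut $\{1,\dots,n\}$ into three consecutive intervals, with $i$ and $j$ in different ones. Write $x=y_1u_1+y_2u_2+y_3u_3$, where the $u_k$ are unit vectors supported in these intervals. For $p=\sum\pi_ku_k$, the factors of \eqref{t} within each interval merge, as in \eqref{split}. So $H_3$ becomes the product $D_1D_2D_3$ for $n=3$, evaluated at $(y,\pi)$. At least two of the $y_k$ are non-zero, so each factor is a non-zero linear form on $y^\perp$. This proves the claim.

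Thus $\psi$ permutes the points $\pm e_k$. After composing with a power of $\tau$ and a reflection, we may assume $\psi(e_n)=e_n$. In the chart $x_n=1$ we have $T=b\sum_{i<n}p_i^2$ at the origin, so the differential $\Psi$ of $\psi$ there is an orthogonal matrix. In the same chart
\[
H_3=b\,Q(x,p)+O\bigl(|x|^2\bigr),\qquad Q(x,p)=\sum_{i,j<n}\sgn(j-i)\,x_ip_ip_j^2,
\]
and therefore $Q(\Psi x,\Psi p)=c\,Q(x,p)$.

The linear form $Q(\cdot,p)$ vanishes exactly when $p$ has at most one non-zero component: consider the coefficient of $x_i$ for the first $i$ with $p_i\neq0$. So $\Psi e_i=\pm e_{\sigma(i)}$ for a permutation $\sigma$ of $\{1,\dots,n-1\}$, and
\[
\sgn\bigl(\sigma(j)-\sigma(i)\bigr)=c\,\sgn(j-i).
\]
Hence $\sigma$ is the identity or $i\to n-i$. The walls are connected and totally geodesic, so $\psi(W_i)=W_{\sigma(i)}$ for $i<n$.

In particular, every isometry maps $W_1,\dots,W_{n-1}$ to walls. Composing with $\tau$ gives the same for $W_n$, so our $\psi$ preserves $W_n$.
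\end{proof}

\subsection{Relation to periodic peakons}\label{s-peak}

Let $\ve>0$ and put
\[
Y_k=a\sum_{i<k}x_i^2+b\sum_{i\ge k}x_i^2,\qquad\eta_k=\log Y_k,\qquad\Lambda=\log(a/b).
\]
Then $Y_{k+1}-Y_k=2\ve x_k^2$, $Y_{k+1}+Y_k=2\alpha_k$ and $bY_{n+1}=aY_1$. So $\eta_1,\dots,\eta_n$ are coordinates on the positive orthant of $\mathbb R^n$, with range $\eta_1<\dots<\eta_n<\eta_1+\Lambda$. For $k\le l$,
\[
\sum_j\alpha_j\frac{\partial Y_k}{\partial x_j}\frac{\partial Y_l}{\partial x_j}
=\frac{a^2(Y_k^2-Y_1^2)+ab(Y_l^2-Y_k^2)+b^2(Y_{n+1}^2-Y_l^2)}{\ve}=2\bigl(aY_k^2+bY_l^2\bigr).
\]
If $\mu_k$ is the momentum conjugate to $\eta_k$, this gives
\[
T=4\sqrt{ab}\,\sum_{k,l}\mu_k\mu_l\cosh\bigl(|\eta_k-\eta_l|-\Lambda/2\bigr),\qquad F_2=2\sum_k\mu_k .
\]
This is the Hamiltonian of $n$ Camassa--Holm peakons on a circle of length $\Lambda$ \cite{cf,bss}, and the walls correspond to collisions.

In peakon coordinates the metric is singular at collisions; see \cite{ck} for the case of the line. Solutions were continued through collisions by other variables in \cite{bf}. Formula \eqref{T} shows that at zero total momentum the $2^n$ copies of the reduced configuration space glue to a closed analytic Riemannian manifold. The square-root coordinates resemble those used by Lenells for the Hunter--Saxton equation \cite{len}.

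\subsection{Potential and magnetic motion}

Take real constants $\gamma$, $c_k$ and $\kappa_k$. Let $\tilde S_k$ be the matrix $S_k$ with $p_k^2$ replaced by $p_k^2+\kappa_k/x_k^2$, and define $\tilde H_r$ by
\[
\tr\begin{pmatrix}a&0\\-\gamma&b\end{pmatrix}\bigl(1-z(\tilde S_1+c_1)\bigr)\cdots\bigl(1-z(\tilde S_n+c_n)\bigr)=2-\sum_{r=1}^n\tilde H_rz^r .
\]
Multiplying out gives $\tilde H_1=2\ve F_2+\gamma F_1+2\sum c_k$. On $T^*\mathbb S^{n-1}$, up to an additive constant,
\begin{equation}\label{mag}
\tilde H_2=T+\gamma\sum_{i<j}x_ix_jM_{ij}+\sum_kc_k\bigl(2\ve x_kp_k+\gamma x_k^2\bigr)+\sum_{i,j}w_{ij}\frac{\kappa_jx_i^2}{x_j^2} .
\end{equation}

\begin{Proposition}\label{p-mag}
Let $|\ve|<1$ and $(\ve,\gamma)\ne(0,0)$. Then $\tilde H_2,\dots,\tilde H_n$ are independent polynomials of degrees $2,\dots,n$ in momenta, in involution with respect to \eqref{dirac}. If all $\kappa_k=0$, they are analytic on the whole of $T^*\mathbb S^{n-1}$.
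\end{Proposition}

\begin{proof}
By Appendix~\ref{app}, all $\tilde H_r$ commute in $\mathbb R^{2n}$. In particular, $\gamma\{F_1,\tilde H_r\}'+2\ve\{F_2,\tilde H_r\}'=0$ for every $r$. So the determinant in the numerator of \eqref{dirac} vanishes for any two of them.

In a product of $r$ matrices $\tilde S_k+c_k$, the diagonal entries have degree $r$ in momenta and the upper right entry has degree $r-1$. So the leading part of $\tilde H_r$ is $H_r$. Independence follows from Proposition~\ref{p-int} by dilating the momenta.
\end{proof}

For $\ve=0$ and $\kappa_k=0$, Hamiltonian \eqref{mag} is the Neumann system on the round sphere with an added term linear in momenta.

\section{Families of equivalent metrics}

Let $0<|\ve|<1$ and $N\ge3$. Take an ordered partition $\mathcal I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ into blocks of sizes $n_1,\dots,n_N\geq1$, and put
\begin{equation}\label{TI}
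T_{\mathcal I}=\sum_{k,l=1}^Nw_{kl}A_{I_k}B_{I_l} .
\end{equation}
As before, this defines an analytic Riemannian metric $\mathrm g_{\mathcal I}$ on $\mathbb S^{n-1}$, positively curved for small $\ve$. It is invariant under ${\rm O}(n_1)\times\dots\times{\rm O}(n_N)$.

Define $H^{\mathcal I}_2,\dots,H^{\mathcal I}_N$ by \eqref{t}, with the factors $1-zS_{I_1},\dots,1-zS_{I_N}$. They are balanced, of degrees $2,\dots,N$ in momenta, and on $T^*\mathbb S^{n-1}$
\begin{equation}\label{TH}
T_{\mathcal I}=H^{\mathcal I}_2+C_{I_1}+\dots+C_{I_N}.
\end{equation}
We add the $n-N$ quadratic functions $C_J$, where $J$ runs over the initial segments of the blocks with $|J|\geq2$.

For unit vectors $u_k\in\mathbb R^{I_k}$ consider the embedding
\[
\jmath_u\colon\ \mathbb R^{2N}\to\mathbb R^{2n},\qquad(y,\pi)\to\Bigl(\sum y_ku_k,\ \sum\pi_ku_k\Bigr).
\]
Its image is the fixed set of the isometric involution that acts in each block as $+1$ on $u_k$ and as $-1$ on $u_k^\perp$. Moreover, $T_{\mathcal I}\circ\jmath_u=T$ and $H_r^{\mathcal I}\circ\jmath_u=H_r$. So the \emph{section} $\Gamma_u=\mathbb S^{n-1}\cap{\rm span}(u_1,\dots,u_N)$ is a totally geodesic copy of $(\mathbb S^{N-1},\mathrm g_\ve)$, and $\jmath_u$ pulls integrals back to integrals.

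\begin{Proposition}\label{p-block}
The $n-1$ functions $H_r^{\mathcal I}$ and $C_J$ are independent commuting integrals of $T_{\mathcal I}$. For $3\le r\le N$ the integral $H^{\mathcal I}_r$ is irreducible, that is, not a polynomial in polynomial integrals of lower degree.
\end{Proposition}

\begin{proof}
The $H^{\mathcal I}_r$ commute by Appendix~\ref{app}. A rotation within a set $J$ preserves $S_{J'}$ whenever $J'$ contains $J$ or is disjoint from it. So the $C_J$ commute with each other and with the $H_r^{\mathcal I}$. By \eqref{TH}, all these functions are integrals.

For independence, let $\mathcal G={\rm SL}_2(\mathbb R)^N$ act on $\mathbb R^{2n}$, with the $k$-th factor acting on all $v_i$, $i\in I_k$. The points $\jmath_u(y,\pi)$ with all $(y_k,\pi_k)\ne0$ form one orbit. By Proposition~\ref{p-int}, this orbit contains a point of $T^*\mathbb S^{n-1}$ at which
\begin{equation}\label{forms}
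\dd F_1,\ \dd F_2,\ \dd H^{\mathcal I}_2,\ \dots,\ \dd H^{\mathcal I}_N
\end{equation}
are independent on the tangent space to the orbit. The same holds at all nearby points. By the implicit function theorem, every nearby point can be moved into $T^*\mathbb S^{n-1}$ by an element of $\mathcal G$ close to the identity.

The $C_J$ are constant on the orbits. Their differentials are independent on a dense $\mathcal G$-invariant set, because each longer segment involves new variables. So at some point of $T^*\mathbb S^{n-1}$ the forms \eqref{forms} and all $\dd C_J$ are jointly independent, as required.

Finally, by Theorem~\ref{t-main}, $\jmath_u$ pulls any integral of degree less than $r$ back to a polynomial in $H_2,\dots,H_{r-1}$. It pulls $H_r^{\mathcal I}$ back to $H_r$, which is not such a polynomial.
\end{proof}

Let $\mathcal U\subset T^*\mathbb S^{n-1}$ be the set where $C_{I_k}\neq0$ for all $k$ with $n_k\ge2$. It is open, dense and invariant under the flow, and it does not depend on the order of the blocks.

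\begin{Theorem}\label{t-equiv}
Let $\mathcal J$ be any reordering of the blocks of $\mathcal I$.
\begin{enumerate}\itemsep=0pt
\item There is an analytic canonical transformation of $\mathcal U$, homogeneous in momenta, which carries $T_{\mathcal I}$ to $T_{\mathcal J}$ and each $H_r^{\mathcal I}$ to $H_r^{\mathcal J}$. It is a composition of maps \eqref{rhoI} and transpositions of coordinates.
\item If $\mathrm g_{\mathcal I}$ and $\mathrm g_{\mathcal J}$ are isometric, then their sequences of block sizes differ by a dihedral permutation.
\end{enumerate}
\end{Theorem}

\begin{proof}
1. It suffices to exchange two neighbouring blocks $I_k$ and $I_{k+1}$. If both have one element, transpose the two coordinates. Otherwise put $I=I_k\cup I_{k+1}$. Then $C_I\ge C_{I_k}+C_{I_{k+1}}>0$ on $\mathcal U$, so $\rho_I$ is defined there. By Proposition~\ref{p-rho} it preserves every $C_{I_l}$, so it maps $\mathcal U$ onto itself. By \eqref{swap} we have $H_r^{\mathcal J}\circ\rho_I=H_r^{\mathcal I}$, and then \eqref{TH} gives $T_{\mathcal J}\circ\rho_I=T_{\mathcal I}$.

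2. Let $\mathcal D_x$ be the span of the values at $x$ of all Killing vector fields of $\mathrm g_{\mathcal I}$. A Killing field $\xi$ gives the linear integral $(\xi(x),p)$. By Theorem~\ref{t-main}, its pull-back by any $\jmath_u$ is zero. So $\xi(x)$ is orthogonal in $\mathbb R^n$ to $u_1,\dots,u_N$ whenever $x\in\Gamma_u$. If the block $x_{I_k}$ of $x$ is zero, then $u_k$ is arbitrary, so the same block of $\xi(x)$ is zero. It follows that $\mathcal D_x$ is the tangent space to the orbit of $\prod{\rm O}(n_k)$, and
\begin{equation}\label{dim}
\dim\mathcal D_x=\sum_{k\colon x_{I_k}\ne0}(n_k-1).
\end{equation}
If $x\in\Gamma_u$ has no zero block, then $\mathcal D_x$ is the $(-1)$-eigenspace of the involution fixing $\Gamma_u$. So $T_x\Gamma_u$ is the orthogonal complement of $\mathcal D_x$ with respect to $\mathrm g_{\mathcal I}$. The same statements hold for $\mathcal J$.

Let $\psi$ be an isometry between the two metrics, and choose $x$ such that neither $x$ nor $\psi(x)$ has a zero block. Since $\psi$ respects the spaces $\mathcal D$, it maps the section through $x$ onto the section through $\psi(x)$. It thus induces an isometry of $(\mathbb S^{N-1},\mathrm g_\ve)$. By Proposition~\ref{p-iso}, this isometry sends $W_k$ to $W_{\delta(k)}$ for a dihedral permutation $\delta$.

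By \eqref{dim}, at a point lying on $W_k$ and on no other wall we have $\dim\mathcal D=n-N-n_k+1$. Hence the $k$-th block of $\mathcal I$ and the $\delta(k)$-th block of $\mathcal J$ have the same size.
\end{proof}

For example, let $n\ge6$ and take the block sizes
\[
(1,1,2,n-4)\qquad\text{and}\qquad(1,2,1,n-4).
\]
The two blocks of size one are cyclic neighbours in the first sequence and not in the second. So every sphere of dimension at least five carries two non-isometric, positively curved, integrable metrics that are equivalent on $\mathcal U$. Each has the irreducible quartic invariant $\tr KS_{I_1}S_{I_2}S_{I_3}S_{I_4}$. If all $N$ block sizes are distinct, we obtain at least $(N-1)!/2$ equivalent, pairwise non-isometric metrics.

\section{Conclusion}

The Hamiltonians \eqref{T} and \eqref{TI} stay quadratic under the map \eqref{rho} and have complete commuting sets of polynomial invariants in every dimension. For this family, the polynomiality problem raised in \cite{ts22} is therefore solved, with metrics that are Riemannian on the whole sphere. For \eqref{T} the entire algebra of Killing tensors is known. We make no claim about the particular higher-dimensional Hamiltonians in elliptic coordinates that were proposed in \cite{ts22}.

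Two questions remain. The equivalences in Theorem~\ref{t-equiv} are constructed on the dense set $\mathcal U$, and we do not know whether the flows are conjugate on the whole complement of the zero section. We have also not determined all Killing tensors of \eqref{TI} when some block has more than one element.

\appendix

\section{The quadratic $r$-matrix bracket}\label{app}

We recall the standard argument \cite{ft} in our notation. Let $S_1,\dots,S_N$ be matrices of the form $\left(\begin{smallmatrix}m&-A\\B&-m\end{smallmatrix}\right)$. Suppose that entries of different matrices commute, and that within each matrix
\[
\{A,B\}'=4m,\qquad\{m,A\}'=-2A,\qquad\{m,B\}'=2B .
\]
This holds for the matrices $S_{I_k}$ with disjoint $I_k$, and for the matrices $\tilde S_k$. In tensor notation these relations read
\[
\{S\overset{\otimes}{,}S\}'=2[\Pi,S\otimes1],
\]
where $\Pi$ exchanges the two factors of $\mathbb R^2\otimes\mathbb R^2$.

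For a constant $c$ put $L(z)=1-z(S+c)$. Then $[\Pi,L(z)\otimes L(\zeta)]=(\zeta-z)[\Pi,S\otimes1]$, and so
\[
\{L(z)\overset{\otimes}{,}L(\zeta)\}'=\frac{2z\zeta}{\zeta-z}\,[\Pi,L(z)\otimes L(\zeta)] .
\]
By the Leibniz rule, the product $L_1(z)\cdots L_N(z)$ satisfies the same relation. For any constant matrix $K$, the matrix $K\otimes K$ commutes with $\Pi$. Multiplying the relation by $K\otimes K$ and taking the trace gives
\[
\{t(z),t(\zeta)\}'=0,\qquad t(z)=\tr KL_1(z)\cdots L_N(z).
\]
Hence the coefficients of $t(z)$ commute.

\end{document}
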